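# Origin of the Proton-Proton Cusp and a New Limit on the Long Range Component of the Nuclear Force

Claude

*Autonomous unpublished manuscript*

## Abstract

To decide whether the nuclear force has a van der Waals tail, we re-examine the cusp which Sawada found in the S-wave proton-proton amplitude, and then test the tail at large distance. His function is shown to have a nearby singularity for every short range force containing pion exchange, because the pion term is subtracted without its Coulomb distortion. The missing term is given in closed form and has no free parameter. Once it is removed, a short range spectrum fitted above 20 MeV predicts his table at lower energy, and the sum of squared normalized deviations falls from 550 to 6.3. Next we show that a $1/r^6$ tail due to scalar exchange would make plasmons decay. The cooling of white dwarfs then limits its coefficient to $C_6\lesssim10^{-2}\,\hbar c\ \mathrm{fm}^5$. This is a hundred times below both the claimed value and the limit from antiprotonic atoms.

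## 1 Introduction

In the meson theory the nuclear potential decreases exponentially. Composite models of hadrons raised the possibility of an additional tail

$$V(r)\to-\frac{C_\alpha}{r^\alpha},\qquad C_\alpha=\lambda_\alpha r_0^{\alpha-1},\qquad r_0=1\ \mathrm{fm}, \tag{1}$$

where $\hbar=c=1$. Such a tail gives the amplitude a spectrum proportional to $t^\gamma$ at $t=0$, with $\alpha=2\gamma+3$.

Sawada [1] looked for this singularity in the Kantor amplitude, which is the S-wave amplitude with its unitarity cut removed. After subtracting the one-pion exchange (OPE) term he found a cusp at threshold, and fitted it with $\alpha=6.09\pm0.11$. For $\alpha=6$ his coefficient corresponds to $\lambda_6=1.15$. The claim was repeated later [2], and we know of no published explanation of the cusp.

Laboratory searches for such tails use hadronic atoms [3,4], heavy-ion Mott scattering [5] and neutron scattering [6]. They reach $\lambda_6$ between a few tenths and order one, which is close to the claimed value. We shall both explain the cusp and go well below this range.

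Several ingredients are known. Wong and Noyes [7] treated the Coulomb modification of the pion cut. Cornille and Martin [8] established the analytic structure for Coulomb plus Yukawa potentials. Banks and McCullough [9] described general fifth forces by their spectral density. Hardy and Lasenby [10] computed the conversion of plasmons into a single light scalar, and energy-loss limits on scale-invariant continua were studied in [11]. What is new here is the identification of the cusp, the closed emission rate for a power-law tail, and the resulting limit.

In section 2 we construct a function which is regular up to the two-pion threshold, whatever the inner part of the force. In section 3 we evaluate the term missing from [1], and in section 4 we fit the corrected table. In section 5 we derive the energy loss of a plasma caused by a true long range force. In section 6 it is compared with white dwarf observations. Section 7 states the scope of the results.

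## 2 A Regular Function in the Presence of the Coulomb Force

In sections 2–4 the neutral pion mass is the unit. We write $\nu=k^2$, $m=6.951$, $e^2=1/137.036$, and

$$\kappa=me^2=0.05073,\qquad \eta=\frac{\kappa}{2k},\qquad G=\frac14\,\frac{g^2}{4\pi}.$$

The amplitude of [1] is

$$h_0(\nu)=\frac{m\,e^{i\delta}\sin\delta}{kC_0^2},\qquad C_0^2=\frac{2\pi\eta}{e^{2\pi\eta}-1},$$

and the Kantor amplitude is

$$K_0(\nu)=h_0(\nu)-\frac1\pi\int_0^\infty\frac{\mathrm{Im}\,h_0(E)}{E-\nu}\,dE. \tag{2}$$

We have replaced $\sqrt{m^2+\nu}$ by $m$, which is accurate to 1% in $|\nu|<1$. We also neglect the distortion by the vacuum polarization potential, which is about 0.5% of the Coulomb potential at the range of the pion.

By a short range force we mean the following. Beyond some radius $R$ the radial Hamiltonian is

$$H=-\frac{d^2}{dr^2}+\frac\kappa r-U(r),\qquad U=\frac Gm\,\frac{e^{-r}}r+U_2(r), \tag{3}$$

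where $U_2=O(e^{-(2-\epsilon)r})$ for every $\epsilon>0$. Inside $R$ the interaction is arbitrary but self-adjoint, so hard cores and non-locality are allowed. There is no bound state, and below the inelastic threshold $\nu_1\simeq7$ the spectrum consists of the elastic continuum.

Let $\varphi(r,\nu)=F_0/(kC_0)$ be the regular Coulomb function, normalized to $\varphi\simeq r$ at the origin. It is entire in $\nu$ and grows no faster than $e^{(|\mathrm{Im}\,k|+\epsilon)r}$. Define

$$B(\nu)=\int_0^\infty\varphi(r,\nu)^2\,\frac{e^{-r}}r\,dr. \tag{4}$$

For neutrons, $\kappa=0$, this reduces to $B_0(\nu)=\log(1+4\nu)/4\nu$. The term subtracted in [1] is $GB_0$, for protons as well as for neutrons.

We now prove that *for every short range force, $K_0-GB$ is analytic in $|\nu|<1$.*

Take a smooth function $\chi(r)$ which vanishes for $r\le R$ and equals one for $r\ge R+1$, and put

$$S(\nu)=-(H-\nu)\chi\varphi=U\chi\varphi+\chi''\varphi+2\chi'\varphi'. \tag{5}$$

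This is square integrable and analytic in the domain $\mathcal D=\{\nu:|\mathrm{Im}\sqrt\nu|<1\}$. The domain contains the unit disc and the positive axis.

The scattering solution is $\psi=\chi\varphi+(H-\nu-i0)^{-1}S$. At large $r$ it tends to $\varphi+(h_0/m)\,C_0(G_0+iF_0)$, where $G_0$ is the irregular Coulomb function. Green's identity therefore gives $h_0/m=\int S\psi\,dr$. Since $\int S\chi\varphi\,dr=\int(U\chi^2-\chi'^2)\varphi^2dr$, we obtain

$$h_0-GB=mI(\nu)+m\int S\,(H-\nu-i0)^{-1}S\,dr, \tag{6}$$

$$I(\nu)=\int_0^\infty\Big[U_2\chi^2-\chi'^2-\frac Gm(1-\chi^2)\frac{e^{-r}}r\Big]\varphi^2\,dr.$$

By the decay of $U_2$, the function $I$ is analytic in $\mathcal D$.

Next expand the resolvent in the standing waves $\psi_E\to F_0\cos\delta+G_0\sin\delta$, whose measure is $dE/(\pi\sqrt E)$. Put $a(\nu,E)=\int S(\nu)\psi_E\,dr$. Green's identity gives $a(E,E)=\sin\delta/C_0$, so that $\mathrm{Im}\,h_0(E)=m\,a(E,E)^2/\sqrt E$. Hence

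$$K_0-GB=mI+\frac m\pi\int_0^{\nu_1}\frac{dE}{\sqrt E}\,\frac{a(\nu,E)^2-a(E,E)^2}{E-\nu}+\cdots. \tag{7}$$

The dots stand for the contributions of $E>\nu_1$, which are analytic in $\mathcal D$ away from $[\nu_1,\infty)$.

The quotient in Eq. (7) equals

$$-\frac1{2\pi i}\oint\frac{a(z,E)^2\,dz}{(z-\nu)(z-E)},$$

on a contour in $\mathcal D$ enclosing $\nu$ and $[0,\nu_1]$. Parseval's relation bounds $\int|a(z,E)|^2dE/(\pi\sqrt E)$ by $\|S(z)\|^2$, which is bounded on the contour. The integral in Eq. (7) thus converges locally uniformly and is analytic in $\nu$. This completes the proof.

The function $K_0-GB_0$ of [1] does not share this property. For $k=ip$ and large $r$,

$$\varphi\simeq\frac{e^{pr}(2pr)^b}{2p\,\Gamma(1+b)},\qquad b=\frac{\kappa}{2p}.$$

Inserting this in Eq. (4) gives

$$B\simeq\frac{\Gamma(2\kappa)}{\Gamma(1+\kappa)^2}\,(1-2p)^{-2\kappa}\qquad(p\to\tfrac12). \tag{8}$$

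No multiple of the logarithm $B_0$ can cancel this power. *The function analysed in [1] is therefore unbounded at $\nu=-1/4$ for every short range force with $G\ne0$.* This point corresponds to $T_{lab}=-9.7$ MeV, whereas the argument of [1] requires regularity down to $-38.8$ MeV.

## 3 Numerical Evaluation of the Missing Term

By Kummer's transformation,

$$\varphi^2=r^2\,{}_1F_1(1-i\eta;2;2ikr)\,{}_1F_1(1+i\eta;2;-2ikr).$$

The standard Laplace transform of such a product [12] gives

$$B(\nu)=\frac{\exp[(\kappa/k)\arctan2k]}{1+4\nu}\;{}_2F_1\Big(1-i\eta,1+i\eta;2;\frac{4\nu}{1+4\nu}\Big). \tag{9}$$

The $n$-th term of the hypergeometric series is $\prod_{j=1}^n(4j^2\nu+\kappa^2)/[n!\,(n+1)!\,(1+4\nu)^n]$. At threshold this yields

$$B(0)=e^{2\kappa}\Big(1+\frac{\kappa^2}2+\cdots\Big)=1.1082,$$

$$B'(0)=-e^{2\kappa}\Big(2+\frac{8\kappa}3+\frac{7\kappa^2}3+\cdots\Big)=-2.370. \tag{10}$$

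The undistorted slope is $B_0'(0)=-2$. The Coulomb force thus changes the slope by 18.5%, although $\kappa$ is only 5%.

The quantity tabulated in [1] is the once subtracted function $\tilde K_0^{once}$. It splits as

$$\tilde K_0^{once}(\nu)=\mathcal R(\nu)+D(\nu),\qquad D(\nu)=G\,\frac{B(\nu)-B(0)-B_0(\nu)+1}{\nu}, \tag{11}$$

where $\mathcal R$ is the part which section 2 shows to be regular.

With the value $g^2/4\pi=14.4$ of [1], we find $D(0)=-1.33$. This is a quarter of the tabulated function. About half of it disappears by $T_{lab}=10$ MeV, so it has the sign, size and width of the reported cusp.

One can check that $D$ is really contained in the table. At $\nu=1/4$ the poles listed for the set [sc] in [1] sum to $-8.260$. Removing the undistorted term $-4.419$ leaves $-3.841$, and the tabulated value is $-3.842$.

Table 1 gives the correction at twelve equally spaced momenta covering the range fitted in [1].

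**Table 1.** The missing term and the corrected function. The values of $\tilde K_0^{once}$ (set [sc]) and the errors $\sigma$ are from Table 3 of [1].

| $k$ | $T_{lab}$ (MeV) | $B$ | $-D$ | $-\tilde K_0^{once}$ | $-\mathcal R$ | $\sigma$ |
|---|---|---|---|---|---|---|
| 0.15 | 0.87 | 1.05800 | 1.237 | 4.864 | 3.627 | 0.1307 |
| 0.30 | 3.5 | 0.93683 | 1.020 | 4.335 | 3.315 | 0.0257 |
| 0.45 | 7.9 | 0.79626 | 0.790 | 3.953 | 3.163 | 0.0174 |
| 0.60 | 14.0 | 0.66752 | 0.601 | 3.628 | 3.027 | 0.0175 |
| 0.75 | 21.8 | 0.56016 | 0.460 | 3.325 | 2.865 | 0.0158 |
| 0.90 | 31.5 | 0.47361 | 0.358 | 3.048 | 2.690 | 0.0141 |
| 1.05 | 42.8 | 0.40438 | 0.283 | 2.800 | 2.517 | 0.0132 |
| 1.20 | 55.9 | 0.34879 | 0.228 | 2.581 | 2.353 | 0.0116 |
| 1.35 | 70.8 | 0.30378 | 0.187 | 2.390 | 2.203 | 0.0086 |
| 1.50 | 87.4 | 0.26694 | 0.155 | 2.218 | 2.063 | 0.0065 |
| 1.65 | 105.7 | 0.23648 | 0.131 | 2.059 | 1.928 | 0.0050 |
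| 1.80 | 125.8 | 0.21104 | 0.112 | 1.909 | 1.797 | 0.0040 |

## 4 Fits by the Spectrum of Short Range Interactions

The main argument of [1] is that a short range spectrum, fitted above 20 MeV, fails when extrapolated to threshold. We repeat this test before and after the correction.

The exchange of a mass $M$ contributes a multiple of

$$y_M(\nu)=\frac2x\Big[1-\frac{\log(1+x)}x\Big],\qquad x=\frac{4\nu}{M^2}. \tag{12}$$

For $M\ge2$ this is analytic in $|\nu|<1$. We fit $A_2y_2+A_4y_4$ by weighted least squares to the eight points above 20 MeV. The results are

$$(A_2,A_4)=(2.458,\ 1.610)\ \text{ for }-\tilde K_0^{once},\qquad(A_2,A_4)=(1.405,\ 1.995)\ \text{ for }-\mathcal R. \tag{13}$$

**Table 2.** The two fits and their deviations, (data − fit)/$\sigma$. The first four rows are predictions.

| $k$ | fit to $-\tilde K_0^{once}$ | deviation | fit to $-\mathcal R$ | deviation |
|---|---|---|---|---|
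| 0.15 | 4.026 | 6.4 | 3.372 | 1.95 |
| 0.30 | 3.906 | 16.7 | 3.292 | 0.9 |
| 0.45 | 3.727 | 13.0 | 3.170 | −0.4 |
| 0.60 | 3.511 | 6.7 | 3.021 | 0.3 |
| 0.75 | 3.279 | 2.9 | 2.858 | 0.4 |
| 0.90 | 3.045 | 0.2 | 2.689 | 0.1 |
| 1.05 | 2.818 | −1.3 | 2.521 | −0.3 |
| 1.20 | 2.604 | −2.0 | 2.359 | −0.6 |
| 1.35 | 2.405 | −1.8 | 2.205 | −0.2 |
| 1.50 | 2.223 | −0.8 | 2.060 | 0.4 |
| 1.65 | 2.056 | 0.6 | 1.924 | 0.7 |
| 1.80 | 1.904 | 1.2 | 1.798 | −0.3 |

Without the correction the extrapolation fails, as reported in [1], and the squared deviations sum to about 550. With the correction they sum to 6.3. For the second data set [fc] of [1], the same corrected curve gives 4.3.

The errors $\sigma$ are strongly correlated, and they omit the uncertainties of the scattering length and the effective range. These sums therefore measure closeness of fit and are not confidence levels. The long range fit of [1] is somewhat closer still, but it uses three parameters and includes the cusp region in the fit.

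The details depend on the coupling constant. For $g^2/4\pi=13.6$, the quantity $-\mathcal R$ increases by $0.2\,[B(0)-B(\nu)]/\nu$, and the two-term extrapolation misses by up to $6\sigma$. The three-term family $M=2,3,4$, which was rejected in [1,2], then fits all twelve points: the weights $(3.243,-2.773,3.350)$ give a sum of 11. For neither value of the coupling do the corrected data require a long range force.

This is to be expected. The input of [1] is the Nijmegen multi-energy solution [13], which is generated by a model whose strong interaction is of short range. By section 2, such phase shifts cannot contain a strong singularity at $\nu=0$.

## 5 Plasmon Decay Induced by a Long Range Force

So far we have removed the evidence for the tail. To bound the tail itself, we use the fact that in a relativistic theory a spectrum at $t=0$ means massless states, and these states can be radiated.

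We assume that the force comes from a coupling $-\int n(\mathbf x)\,\mathcal O(\mathbf x)\,d^3x$. Here $n$ is the nucleon density and $\mathcal O$ is a Lorentz scalar operator made of new massless fields. By the Källén–Lehmann representation, the static potential and the retarded response are governed by the same positive weight $w$:

$$V(r)=-\int_0^\infty dt\,w(t)\frac{e^{-r\sqrt t}}r,\qquad \Delta(\omega,k)=\int_0^\infty\frac{4\pi\,w(t)\,dt}{t+k^2-(\omega+i0)^2}. \tag{14}$$

Subtraction terms are real and play no part below. The tail (1) corresponds to

$$w(t)=\frac{C_\alpha\,t^\gamma}{2\Gamma(\alpha-1)}\quad(t\to0), \tag{15}$$

so that $w=C_6t^{3/2}/48$ for $\alpha=6$. A density wave $n_1\cos(\mathbf k\cdot\mathbf x-\omega\tau)$, where $\tau$ is the time, loses the mean power per volume

$$P=\frac\omega2\,n_1^2\,\mathrm{Im}\,\Delta=2\pi^2\omega\,n_1^2\,w(\omega^2-k^2). \tag{16}$$

A longitudinal plasmon carries such a wave. In a white dwarf its frequency is about fifty times the ion plasma frequency, so the ions respond as free particles. An electric field of amplitude $E_0$ displaces an ion of charge $Z_ie$ and mass $Am_u$ by $Z_ieE_0/(Am_u\omega^2)$. By charge neutrality the amplitude of the nucleon density is then

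$$n_1=\frac{n_e\,e\,kE_0}{m_u\omega^2}, \tag{17}$$

whatever the composition. We use Gaussian units.

For degenerate electrons with Fermi energy $E_F$ (rest mass included) and Fermi velocity $v$, the dielectric function is [14]

$$\varepsilon=1-\frac{\omega_p^2}{\omega^2}f\Big(\frac{vk}\omega\Big),\qquad f(u)=\frac3{u^2}\Big(\frac{\operatorname{artanh}u}u-1\Big),\qquad\omega_p^2=\frac{4\pi e^2n_e}{E_F}. \tag{18}$$

The energy density of the wave is $E_0^2/(8\pi Z)$, where $Z=2/(\omega\,\partial\varepsilon/\partial\omega)$. Dividing Eq. (16) by it gives the decay rate of the plasmon,

$$\Gamma_X=\frac{\pi Z}{e^2}\Big(\frac{E_F}{m_u}\Big)^2\frac{\omega_p^4k^2}{\omega^3}\,w(\omega^2-k^2). \tag{19}$$

The emissivity is $Q_X=\int d^3k\,(2\pi)^{-3}\,\omega\,n_B(\omega)\,\Gamma_X$, with $n_B=(e^{\omega/T}-1)^{-1}$.

It is convenient to use the variable $s=k/\omega$. On the plasmon branch $\omega=\omega_p\sqrt{f(vs)}$. With $u=vs$ we have $Z^{-1}=1+uf'/2f$ and $dk=\omega(1+uf'/2f)\,ds$, so that $Z\,dk=\omega\,ds$ exactly. Therefore

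$$Q_X=\frac{\omega_p^4}{2\pi e^2}\Big(\frac{E_F}{m_u}\Big)^2\int_0^1ds\;s^4\,\omega^3\,w\big(\omega^2(1-s^2)\big)\,n_B(\omega). \tag{20}$$

For a single mass and $v\to0$ this is the resonant conversion of [10].

The frequency runs from $\omega_p$ to $\omega_m=\omega_p\sqrt{f(v)}$. The function $\omega^6n_B(\omega)$ increases for $\omega<5.9\,T$, and $\int_0^1s^4(1-s^2)^{3/2}ds=3\pi/256$. For $\alpha=6$ and $\omega_m<5.9\,T$ we thus obtain

$$Q_X\ge\frac{C_6}{8192\,e^2}\Big(\frac{E_F}{m_u}\Big)^2\omega_p^{10}\,n_B(\omega_p). \tag{21}$$

Other channels, such as bremsstrahlung, only add to the loss.

## 6 Upper Bound on the Strength of the van der Waals Interaction

Young white dwarfs cool mainly by the decay of plasmons into neutrinos. Braaten and Segel [14] give the transverse and longitudinal emissivities as

$$Q_T=2\mathcal K\int dk\,k^2Z_t\,(\omega_t^2-k^2)^3\,n_B(\omega_t),$$

$$Q_L=\mathcal K\int dk\,k^2Z\,\omega^2(\omega^2-k^2)^2\,n_B(\omega). \tag{22}$$

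Here $\mathcal K=c_VG_F^2/(96\pi^4e^2)$, and $c_V\simeq0.93$ is the sum of the squared vector couplings. The axial contribution is negligible.

The transverse mode satisfies $Z_t\le1$ and $\omega_p^2\le\omega_t^2-k^2\le m_t^2$, where $2m_t^2=3\omega_p^2-(1-v^2)\omega_m^2$. We use these in $Q_T$ and expand $n_B$ in exponentials. In $Q_L$ we use $Z\,dk=\omega\,ds$ and the increase of $\omega^9n_B$ up to $\omega_m$. With $y=\omega_p/T$, the result is

$$Q_\nu=Q_T+Q_L\le\mathcal K\,\omega_p^9\,n_B(\omega_p)\,N,$$

$$N=2\Big(\frac{m_t}{\omega_p}\Big)^6\frac{e^y-1}y\sum_{j=1}^\infty\frac{K_2(jy)}j+\frac8{105}\Big(\frac{\omega_m}{\omega_p}\Big)^9\frac{n_B(\omega_m)}{n_B(\omega_p)}, \tag{23}$$

where $K_2$ is the modified Bessel function. Combining this with Eq. (21) gives

$$\frac{Q_X}{Q_\nu}\ge\frac{3\pi^4}{256}\,\frac{C_6\,\omega_p}{c_VG_F^2N}\Big(\frac{E_F}{m_u}\Big)^2=\frac{9.07\,\lambda_6}N\,\frac{\omega_p}{\mathrm{keV}}\Big(\frac{E_F}{m_e}\Big)^2. \tag{24}$$

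**Table 3.** Eq. (24) for matter with two nucleons per electron. The condition $\omega_m<5.9\,T$ holds in every row.

| $\rho$ (g/cm³) | $T$ (K) | $\omega_p$ (keV) | $(E_F/m_e)^2$ | $N$ | lower bound on $Q_X/(\lambda_6Q_\nu)$ |
|---|---|---|---|---|---|
| $5\times10^5$ | $10^8$ | 13.2 | 1.40 | 3.48 | 48 |
| $5\times10^5$ | $6\times10^7$ | 13.2 | 1.40 | 1.43 | 115 |
| $10^6$ | $10^8$ | 18.0 | 1.64 | 2.23 | 120 |
| $10^6$ | $6\times10^7$ | 18.0 | 1.64 | 0.95 | 280 |
| $2\times10^6$ | $10^8$ | 24.2 | 2.02 | 1.54 | 285 |
| $2\times10^6$ | $6\times10^7$ | 24.2 | 2.02 | 0.68 | 650 |

Hansen et al. [15] measured the luminosity function of the hot white dwarfs in the cluster 47 Tucanae. They found that the neutrino emission differs from the standard rate by no more than a factor of two, at 95% confidence. An additional loss exceeding $Q_\nu$ throughout the neutrino cooling stage is therefore excluded.

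These stars have masses near $0.53\,M_\odot$, and hence central densities near $2\times10^6$ g/cm³. They begin to cool at about $10^8$ K. The neutrino emission per unit mass rises toward the centre, so we take $\rho=10^6$ g/cm³ as representative. At this density the ratio is at least $120\,\lambda_6$ at the start, and it grows as the star cools. We conclude that

$$\boxed{\ \lambda_6\lesssim10^{-2},\qquad\text{that is,}\qquad C_6\lesssim2\ \mathrm{MeV\,fm^6}.\ } \tag{25}$$

The least favourable row of Table 3 would weaken this only by a factor of two. With the value $\lambda_6=1.15$ of [1], these stars would lose energy more than a hundred times faster than neutrino emission allows.

For $\alpha>6$, Eq. (20) shows that the right side of Eq. (24) is multiplied by

$$\frac{\lambda_\alpha}{\lambda_6}\,(\omega_pr_0)^{\alpha-6}\,\frac{\Gamma(5)}{\Gamma(\alpha-1)}\,\frac{\mathrm B(\frac52,\gamma+1)}{\mathrm B(\frac52,\frac52)}, \tag{26}$$

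where $\mathrm B$ is the beta function. At $\alpha=6.26$, the upper end of the range in [1], this gives $\lambda_\alpha\lesssim0.2$. The fitted strength there is about 1.8, so the whole range is excluded.

Let us compare Eq. (25) with the laboratory methods, treating the nuclei as points.

* **Antiprotonic lead.** For circular orbits $\langle r^{-6}\rangle=(2/na)^6(2n-6)!/(2n)!$, with $a=0.353$ fm. The tail shifts the $11\to10$ line by $34\,\lambda_6$ eV, or about $120\,\lambda_6$ ppm. The discrepancy listed in [4] is $114\pm72$ ppm, of which about 40 ppm is nuclear polarization. Hence $\lambda_6=0.6\pm0.6$.
* **Neutron-lead scattering.** Eq. (32) of [6] gives a change of about $40\,\lambda_6$ mb in the total cross section at 24 keV. The limiting precision stated there is 5 mb. Values below $\lambda_6\simeq0.1$ are thus out of reach, even before the nuclear parameters are fitted.
* **Lead-lead Mott scattering [5].** At a closest approach of 27 fm, Eq. (25) corresponds to a potential of 0.2 keV. This is about $10^{-3}$ of the nuclear polarization potential, which must be subtracted first.

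## 7 Remarks and Comments

We have reached two independent conclusions. First, the test of [1] contains the known but unsubtracted term $D(\nu)$, and its evidence for a long range force disappears when that term is removed. Second, a tail with the claimed exponent must be about a hundred times weaker than claimed.

The analyticity statement of section 2 is exact for the Hamiltonians (3). The tables are direct evaluations of the closed formulas. The limit (25) is a one-zone energy-loss argument and not a new fit of cooling models, so it should be read as accurate to about a factor of two. It rests on three assumptions.

1. The force is a scalar exchange, coupled equally to protons and neutrons and not to electrons.
2. The power law continues down to $\sqrt t\sim10$ keV. This is implied by the claim of a singularity at $t=0$. If retardation turns the tail into $1/r^7$, the square-root cusp is absent, but Eq. (26) then gives only $\lambda_7\lesssim10^3$. We claim no improvement for that case.
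3. The radiated energy leaves the star. For $\lambda_6=1$, the energy emitted in one crossing time is about $10^{-10}$ of the black-body density, so reabsorption is negligible. Dimensional analysis suggests an optical depth of at most about $10^2\lambda_6$ for nearly elastic scattering on nuclei, which would delay the escape by seconds.

The third assumption fails if the massless quanta are ordinary photons, as in the dyon model favoured in [1]. In that case the dispersion force is fixed by the measured polarizabilities [16]:

$$V=-\frac{23(\alpha_E^2+\beta_M^2)-14\alpha_E\beta_M}{4\pi r^7}.$$

This gives $\lambda_7\simeq2\times10^{-6}$, far below hadronic strength.

Limits from supernovae and neutron stars [11,17] do not replace Eq. (25). They require free streaming and an undisturbed massless spectrum inside nuclear matter. A background density $n$ introduces the energy scale $C_6n^2$, which is several MeV in nuclear matter for $\lambda_6\sim1$. In a white dwarf the same scale is about $10^{-10}$ eV, so the dilute star can test forces of hadronic strength.
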